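\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Fill}{\operatorname{fill}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{mques}{Question of Mart\'i-Pete, Rempe and Waterman}

\begin{document}

\title[Wandering Domains and Outward Spirals]{A wandering domain of an entire function can spiral outward}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{entire function, wandering domain, Fatou component, Julia set, local connectivity, Runge approximation}
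\subjclass[2020]{Primary: 37F10; Secondary: 30D05, 30E10, 54F15}

\begin{abstract}
Mart\'i-Pete, Rempe and Waterman asked whether every bounded simply connected Fatou component of an entire function has the same boundary as its filled closure.
We answer this in the negative, with a wandering domain that spirals outward onto a smooth Jordan curve.
A lifting argument shows that no counterexample has locally connected boundary.
It also shows that a curve onto which one Fatou component spirals outward is shared by infinitely many, and is never a round circle.
\end{abstract}


\maketitle

\section{Introduction}

Let $f:\C\to\C$ be a transcendental entire function, with iterates $f^n$.
The points near which the iterates form a normal family make up the \emph{Fatou set} $F(f)$, and the remaining points make up the \emph{Julia set} $J(f)$.
A point lies in $J(f)$ exactly when its image does.
The components of $F(f)$ are the \emph{Fatou components}, and one of them is \emph{wandering} if its forward images lie in pairwise distinct components.
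We will need the \emph{blowing-up property}: if an open set $O$ meets $J(f)$, and a compact set $E$ omits the exceptional value of $f$ (there is at most one), then $E\subset f^n(O)$ for all large $n$.
See \cite{Bergweiler} for background.

For a compact set $E\subset\C$, let $\Fill(E)$ be the union of $E$ and its bounded complementary domains.
Every bounded domain $U$ satisfies $\bd\Fill(\overline U)\subset\bd U$.
Equality holds for a Jordan domain, and for a strip that spirals inward onto a circle.
It fails for the crescent between two internally tangent circles, and for a strip that spirals outward onto a circle.

To make the last example precise, let $X$ be a Jordan curve with inside $H$, and identify $\overline H$ with the closed unit disk by a homeomorphism.
A curve $\gamma:[0,\infty)\to H$ \emph{spirals to $X$} if $|\gamma(t)|\to1$ and $\arg\gamma(t)\to\pm\infty$.
This does not depend on the identification.
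A simply connected domain $U\subsetneq H$ containing such a curve is an \emph{outward spiral} with \emph{rim} $X$.
In that case $\bd\Fill(\overline U)=X\neq\bd U$.

Suppose $U$ is a bounded Fatou component that is eventually periodic.
By the maximum principle the iterates are bounded on $\Fill(\overline U)$, so the interior of this set misses $J(f)$, and $\bd U=\bd\Fill(\overline U)$.
Baker's multiply connected wandering domains \cite{Baker} violate this equality.
The remaining case is the subject of \cite[Question 1.16]{MRW1}.

\begin{mques}
Let $U$ be a bounded simply connected Fatou component of a transcendental entire function.
Must $\bd U=\bd\Fill(\overline U)$?
\end{mques}

The question arose from the problem of deciding which domains are Fatou components.
A bounded Fatou component is \emph{regular}, that is, equal to the interior of its closure.
Boc Thaler \cite{BocThaler} proved that every bounded regular domain whose closure has connected complement is a wandering domain of an entire function.
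Mart\'i-Pete, Rempe and Waterman \cite{MRW1} extended this to all bounded simply connected domains with $\bd U=\bd\Fill(\overline U)$, so a positive answer would have completed the classification.
In \cite{MRW2} they realized every bounded regular domain by a meromorphic function, and singled out the outward spiral as an undecided case for entire functions.
Evdoridou, Mart\'i-Pete and Rempe \cite{EMR} have since shown how to prescribe the dynamics on escaping compact sets as well.

The entire functions in these constructions send all of $\Fill(\overline U)$ to infinity uniformly.
No such function can give a counterexample, because the filled closure of a counterexample has Julia points in its interior.
Our main theorem says that a counterexample nevertheless exists.

\begin{thma}[Outward Spirals Occur]
There is a transcendental entire function with a wandering domain $U$ that is an outward spiral.
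Its rim $X$ is a $C^\infty$ Jordan curve, and $\bd U\setminus X$ is a simple curve inside $X$.
In particular, $U$ is bounded and simply connected, and $\bd U\ne\bd\Fill(\overline U)$.
\end{thma}

Unlike the meromorphic case, not every regular shape is possible.

\begin{thma}[Restrictions on a Counterexample]
\leavevmode
\begin{enumerate}
\item A bounded simply connected domain with locally connected boundary is a Fatou component of some transcendental entire function if and only if it is a Jordan domain.
\item If a Fatou component of a transcendental entire function is an outward spiral with rim $X$, then infinitely many of its Fatou components are outward spirals with rim $X$, and $X$ is not a round circle.
\end{enumerate}
\end{thma}

The proof of Theorem~\ref{thm:interleave} adapts an argument from the work of Curry, Mayer, Meddaugh and Rogers on Makienko's conjecture \cite{CMMR}.
They take a short arc, close up its image inside a Fatou component, and compare the resulting loop with its lift.
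Here that comparison shows that a loop which nearly closes up in $U$ must map to a path that winds several times without closing up.
This gives the first restriction.
In the example, each new turn of $U$ is the lift of a simple spiral with many turns.

\section{Main Result}

We write $D(r)=\{|z|<r\}$ and $\D=D(1)$.
A \emph{cell} is the closure of a Jordan domain.

The work falls into two parts.
Subsection~\ref{part1} uses lifting to prove the restrictions.
Subsection~\ref{part2} runs the lifting in the opposite direction, and combines it with Runge's theorem to build the example.

\subsection{Consequences of Lifting}\label{part1}

Let $U$ be a bounded simply connected Fatou component of $f$ such that the interior of $\Fill(\overline U)$ meets $J(f)$.
Every counterexample has this property.
Put $U_n=f^n(U)$ and $K_n=\Fill(\overline{U_n})$.
Since $f^n(\bd U)\subset J(f)$, we have that
\begin{enumerate}
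\item $U_n$ is a bounded Fatou component, and $f:U_n\to U_{n+1}$ is proper;
\item $\bd U_n=f^n(\bd U)$ is connected, so $U_n$ is simply connected;
\item $f^n(K_0)\subset K_n$, by the maximum principle; and
\item $\bd K_n\subset\bd U_n\subset J(f)$.
\end{enumerate}

\begin{lem}\label{lem:surround}
For each $R>0$ and all large $n$, the disk $\overline{D(R)}$ lies in a bounded complementary domain of $\overline{U_n}$.
\end{lem}

\begin{proof}
Apply the blowing-up property to $\Int K_0$ and a large circle.
As $K_n$ is filled, it follows that any given disk lies in $K_n$ for all large $n$.
Fix $m$ with $\overline{D(R)}\subset\Int K_m$.
Since $\bd K_m\subset J(f)$, each $U_n$ is either contained in $K_m$ or disjoint from it.
The first alternative gives $K_n\subset K_m$, which is false for large $n$.
So for large $n$ the set $\overline{U_n}$ misses $\Int K_m$, while $K_n$ contains $\overline{D(R)}$.
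\end{proof}

Choose distinct points $a,a'$ with a common image $b$, and choose $R$ with $a,a',b\in D(R)$.
Fix $n_0$ such that the conclusion of Lemma~\ref{lem:surround} holds for $n\ge n_0$.
For such $n$, let $L$ be a branch of $\log z$ on $U_n$.
An arc $I\subset\C\setminus\{0\}$ with endpoints in $U_n$ is \emph{essential} if continuing $L$ along $I$ from one endpoint does not give the value of $L$ at the other.
Equivalently, closing up $I$ inside $U_n$ gives a loop that winds around $0$.

\begin{lem}\label{lem:short}
For $n\ge n_0$ there are essential arcs of arbitrarily small diameter.
If $\bd U_n$ is locally connected, they can be found in $U_n\cup\{p\}$ for some $p\in\bd U_n$.
\end{lem}

\begin{proof}
A compact set that separates $0$ from $\infty$ carries no continuous branch of $\log z$, by the Borsuk--Eilenberg criterion \cite{Kuratowski}.
Thus $L$ has no continuous extension to $\overline{U_n}$.
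If no short segment were essential, then $L$ would be uniformly continuous and would extend.
This proves the first claim.

If $\bd U_n$ is locally connected, a Riemann map $\varphi:\D\to U_n$ extends continuously to $\overline\D$ \cite{Pommerenke}.
Then $L\circ\varphi$ also extends, as a logarithm of $\varphi$.
It cannot be constant on every fiber of $\varphi$, or else $L$ would extend.
So it takes different values at two points $\zeta,\zeta'\in\bd\D$ with a common image $p$.
The image of the chord $[\zeta,\zeta']$ is a Jordan curve in $U_n\cup\{p\}$ that winds around $0$.
Every subarc of this curve with $p$ in its interior is essential.
\end{proof}

\begin{thm}[Interleaving Theorem]\label{thm:interleave}
Let $n\ge n_0$.
Every sufficiently short essential arc for $U_n$ meets a component of $f^{-1}(U_{n+1})$ other than $U_n$.
\end{thm}

\begin{proof}
Both $\overline{U_n}$ and $\overline{U_{n+1}}$ miss $\overline{D(R)}$.
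So if the essential arc $I$ is short enough, then $I$ misses $\overline{D(R)}$, and $f(I)$ lies in a round disk $O$ with $b\notin O$.

Take a cell $C'\subset U_{n+1}$ whose interior contains the images of the endpoints of $I$ and the finitely many critical values of $f|_{U_n}$.
Then $C=U_n\cap f^{-1}(C')$ is a cell containing the endpoints of $I$.
The continuation of $L$ along $I$ differs from $L$ by a locally constant function on the compact set $I\cap C$, and this function is not constant.
Hence $I$ has an essential subarc $I_0$ that meets $C$ exactly in its endpoints.
Close up $I_0$ by an arc in $C$ to form a Jordan curve $\ell$.
This curve winds around $0$ and misses $D(R)$, so it surrounds $a$ and $a'$.
By the argument principle, $f(\ell)$ winds at least twice around $b$.

Suppose that no interior point of $I_0$ maps into $C'$.
If the endpoints of $I_0$ have the same image, then $f(\ell)$ consists of a loop in $O$ and a loop in $C'$, and does not wind around $b$.
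Otherwise $f(I_0)$ contains an arc $A$ joining the images of the endpoints, and $A$ meets $C'$ only at those two points.
Close up $A$ by an arc in $C'$.
The result is a Jordan curve, and it is homotopic to $f(\ell)$ in $\C\setminus\{b\}$ because $O$ and $C'$ are simply connected.
So $f(\ell)$ winds at most once around $b$.
Either way we have a contradiction.

Therefore some interior point of $I_0$ maps into $C'$.
This point is not in $C$, and so it is not in $U_n$.
\end{proof}

\begin{cor}\label{cor:jordan}
A bounded simply connected domain with locally connected boundary is a Fatou component of some transcendental entire function if and only if it is a Jordan domain.
\end{cor}

\begin{proof}
Jordan domains occur by \cite{BocThaler}.
Conversely, let $U$ be a Fatou component as in the statement, and suppose it is not a Jordan domain.
The extended Riemann map then identifies two points of $\bd\D$, and the chord between them maps onto a Jordan curve in $\overline U$.
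The two sides of the chord map to different sides of this curve.
The Riemann map is not constant on any arc of $\bd\D$, so the curve surrounds a point of $\bd U$.
Thus $U$ satisfies the standing assumption of this subsection.

The continuum $\bd U_n=f^n(\bd U)$ is locally connected.
By Lemma~\ref{lem:short}, there are arbitrarily short essential arcs that meet no Fatou component except $U_n$.
This contradicts Theorem~\ref{thm:interleave}.
\end{proof}

For an outward spiral we can say much more.
Suppose now that $U$ is one, with rim $X$.
Let $H$ be the inside of $X$, and let $\gamma\subset U$ spiral to $X$.
Note that $X\subset J(f)$, and that $H$ meets $J(f)$.

\begin{lem}\label{lem:proper}
The iterate $f^n$ maps $H$ properly onto a simply connected domain $H_n$.
Its degree $d_n$ tends to infinity, and any given compact set lies in $H_n$ for all large $n$.
\end{lem}

\begin{proof}
First observe that every path in $H$ converging to a point of $X$ meets $\gamma$.
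Indeed, identify $\overline H$ with $\overline\D$ and pass to logarithmic coordinates.
The end of the path stays in a horizontal strip, and translates of $\gamma$ cross this strip from one side to the other arbitrarily near the imaginary axis.

Suppose that $z\in H$ and $f^n(z)\in f^n(X)$.
Take a path in $f^n(X)$ from $f^n(z)$ to a point of $f^n(X)$ of largest modulus, and lift it by $f^n$ from $z$ as far as possible within $H$.
By the maximum principle the lift cannot be completed in $H$, so it tends to $X$.
Its limit set is a connected subset of a finite fiber, hence a point.
The lift therefore meets $\gamma\subset F(f)$.
But it lies in $J(f)$, since $f^n(X)$ does.

So $H_n=f^n(H)$ is disjoint from the continuum $f^n(X)$, which contains its boundary.
Hence $H_n$ is simply connected and $f^n:H\to H_n$ is proper.
By the blowing-up property $H_n$ eventually contains any large circle, and with it the enclosed disk.
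Finally, some value has infinitely many preimages under $f$.
Any $k$ of them lie in $H_{n-1}$ for large $n$, and then $d_n\ge k$.
\end{proof}

\begin{thm}\label{thm:rim}
Infinitely many Fatou components of $f$ are outward spirals with rim $X$, and $X$ is not a round circle.
\end{thm}

\begin{proof}
In Riemann coordinates on $H$ and $H_n$, the map $f^n$ is a Blaschke product $B$ of degree $d_n$.
Let $V_1,\dots,V_s$ be the components of $f^{-n}(U_n)$ in $H$.
They are simply connected Fatou components, each mapped properly onto $U_n$.
So each contains a lift of $f^n\circ\gamma$.
Near $\bd\D$ the function $\arg B(z)-d_n\arg z$ is single-valued and bounded, so every such lift spirals to $X$.
Thus each $V_i$ is an outward spiral with rim $X$.

By the Riemann--Hurwitz formula, $s-1$ is the number of critical points of $f^n$ in $H\setminus\bigcup V_i$, counted with multiplicity.
Since $d_n\to\infty$, the function $f$ has a critical point $c$.
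For large $n$ we have $c\in H_{n-1}$, and $f(c)\notin U_n$ by Lemma~\ref{lem:surround}.
The preimages of $c$ under $f^{n-1}|_H$ then give $s-1\ge d_{n-1}$.
Letting $n\to\infty$ proves the first claim.

The proof of the second claim is in the spirit of a theorem of Baker, Deddens and Ullman \cite{BDU}.
Suppose $X$ is round.
After an affine conjugacy, $H=\D$.
Write $f^n=\varphi\circ B$ on $\D$, where $\varphi$ is a Riemann map of $H_n$ and $B(0)=0$.
Then $B(\infty)=\infty$, so for $w\in\C$ all $d_n$ solutions of $B(z)=w$ are finite.
The average of $f^n$ over these solutions is an entire function $\Phi(w)$ that extends $\varphi$.
Hence $f^n=\Phi\circ B$ away from the poles of $B$.
A finite pole would make $\Phi$ bounded near $\infty$, and so constant.
Therefore $B$ is a constant multiple of $z^{d_n}$.

It follows that $J(f)=f^{-n}(J(f))$ is invariant under rotation by $2\pi/d_n$, for every $n$.
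Being closed, it is invariant under all rotations about $0$.
The simply connected Fatou component $U$ is then a disk centered at $0$, so $U=H$.
This is a contradiction.
\end{proof}

\subsection{Applying Runge's Theorem}\label{part2}

We obtain $f$ as a limit of polynomials, following a scheme of Eremenko and Lyubich \cite{EL}.
As in \cite{BocThaler, MRW1}, finite sets near the boundary of the intended domain are sent into a trap, which forces that boundary into the Julia set.
Runge's theorem can only be applied on sets that do not separate the plane, so it cannot control $f$ along the whole rim.
For that we add a high power of $z$.
Power-like behavior on annuli is also the source of the smooth curves in Bishop's Julia set \cite{Bishop}.

A \emph{star curve} is a curve $\{\rho(\theta)e^{i\theta}\}$, where the \emph{radius function} $\rho$ is positive, $2\pi$-periodic and $C^\infty$.
A \emph{tailed cell} $(S,\tau)$ consists of a cell $S$ and an arc $\tau$ that meets $S$ exactly in its initial point.
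A holomorphic map is \emph{univalent on a compact set} if it is injective there and has no critical point there.
In that case the map and all sufficiently close maps are univalent on a fixed neighborhood of the set.

\begin{defn}
A \emph{stage of order $n\ge0$} consists of a polynomial $p$, a number $r\ge1$, a star curve $\Gamma$ with inside $H$, and a tailed cell $(S,\tau)$, such that:
\begin{enumerate}
\item[(S1)] $p^k(\overline H)\subset D(r)$ for $0\le k<n$;
\item[(S2)] on $\Gamma$, the map $p^n$ has constant modulus and no critical point;
\item[(S3)] the terminal point of $\tau$ lies on $\Gamma$, and the rest of $S\cup\tau$ lies in $H$;
\item[(S4)] $p^n$ is univalent on $S\cup\tau$, and $|p^n|>r$ there.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:step}
Let $(p,r,\Gamma,S,\tau)$ be a stage of order $n$, and let $\eps>0$.
There are a stage $(\tilde p,\tilde r,\tilde\Gamma,\tilde S,\tilde\tau)$ of order $n+1$ and a finite set $P$ inside $\tilde\Gamma$ with the following properties.
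\begin{enumerate}
\item[(a)] $\tilde r\ge2r$, and $|\tilde p-p|<\eps$ on $\overline{D(r)}$.
\item[(b)] The radius functions of $\Gamma$ and $\tilde\Gamma$ are within $\eps$ in the $C^n$ norm.
\item[(c)] Every point of $\bd S$ is within $\eps$ of $P$, and $\tilde p^{\,n+1}(P)\subset\D$.
\item[(d)] $\tilde S=S\cup Q$, where $Q$ is a cell that meets $S$ in a boundary arc lying within $\eps$ of the initial point of $\tau$.
The arc $\tilde\tau$ starts in $Q\setminus S$, and $\diam\tilde\tau<\eps$.
\item[(e)] An arc $\sigma\subset Q$ joins the initial points of $\tau$ and $\tilde\tau$, and lies in $\Int\tilde S$ except for its terminal point.
The cell $Q$ lies within $\eps$ of $\sigma$.
Suitably parametrized, $\sigma$ is uniformly within $\eps$ of a path that traverses $\tau$ and then makes between one and two counterclockwise turns along $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $g=p^n$, and let $R$ be the value of $|g|$ on $\Gamma$.
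Then $|g|<R$ in $H$.
By (S2), $g$ maps an annular neighborhood of $\Gamma$ onto a round annulus about $\{|w|=R\}$ as a covering of some degree $d$.
For small $\delta>0$ write $R_k=Re^{-k\delta}$.

\smallskip
\emph{Step 1: lifting a spiral.}
Take $\delta$ so small that $|g|<R_4$ on $S$, and that the part of $\overline H$ where $|g|\ge R_4$ lies in the annular neighborhood just mentioned.
Define a path $\beta$ in three parts.
\begin{itemize}
\item Follow $\tau$ to its first point $z_1$ with $|g(z_1)|=R_4$.
\item Follow the lift of a logarithmic spiral from $g(z_1)$ to the positive real point $R_3$, along which the argument increases by an amount in $[2\pi d,2\pi(d+1))$.
\item Follow the lift $\beta^\circ$ of the real segment $[R_3,R]$.
\end{itemize}
After $z_1$ the modulus of $g$ increases strictly along $\beta$.
Together with (S4), this shows that $(S,\beta)$ is a tailed cell on which $g$ is univalent and $|g|>r$.
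In particular $r<R_4$.

As $\delta\to0$, the point $z_1$ tends to the terminal point of $\tau$, and $\diam\beta^\circ\to0$.
The middle part of $\beta$ approaches a path making between one and two turns along $\Gamma$.
Fix $\delta$ so that these approximations hold to within $\eps/2$.
Although $\beta$ goes all the way around $H$, the set $Z=g(S\cup\beta)$ is a cell with an arc attached, and does not separate the plane.

\smallskip
\emph{Step 2: the new polynomial.}
Since $g$ is univalent near $S\cup\beta$, there is a finite set $P\subset H$ that comes within $\eps$ of every point of $\bd S$, and satisfies $g(P)\cap Z=\emptyset$ and $r<|g|<R_4$ on $P$.
The compact sets $\overline{D(r)}$, $Z$ and $g(P)$ are disjoint, and their union does not separate the plane.
Put $\lambda=4R/r$.
By Runge's theorem, there are polynomials $h_j$ that converge uniformly on neighborhoods of these three sets to $p(w)$, $\lambda w$ and $0$, respectively.
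Set
\[
p_j(w)=h_j(w)+(w/R_1)^{N_j},\qquad g_j=p_j^n,
\]
where $N_j\to\infty$ so fast that $h_j(w)(R_1/w)^{N_j}\to0$ uniformly on the annulus $A=\{R_{1/2}\le|w|\le2R\}$.
The added term tends to $0$ locally uniformly in $D(R_1)$, and its derivative is positive on the positive real axis.
Hence:
\begin{enumerate}
\item[(i)] $p_j\to p$ uniformly on $\overline{D(r)}$, and so, by (S1), $g_j\to g$ uniformly near $\overline H$;
\item[(ii)] $p_j\to0$ uniformly near $g(P)$, and $p_j\to\lambda w$ uniformly near $Z\cap\overline{D(R_2)}$;
\item[(iii)] $\re p_j'>0$ on $[R_3,R]$ for large $j$;
\item[(iv)] $N_j^{-1}\log|p_j(w)|\to\log|w/R_1|$ uniformly on $A$.
\end{enumerate}
We will take $\tilde p=p_j$ for a large $j$, and $\tilde r=2R$.
Then (a) holds by (i), and $\tilde p^{\,n+1}(P)\subset\D$ by (i) and (ii).

\smallskip
\emph{Step 3: univalence.}
We first adjust $\beta$ so that $g_j$ maps its last part exactly onto $[R_3,R]$.
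For large $j$, the maps $g$ and $g_j$ are univalent on a fixed neighborhood $W$ of $S\cup\beta$.
On a smaller neighborhood $W_0$, the maps $\psi_j=(g_j|_W)^{-1}\circ g$ converge uniformly to the identity.
Let $\eta$ be a smooth function with compact support in $W_0\setminus S$ that equals $1$ on $\beta^\circ$.
The maps $\chi_j=\id+\eta\cdot(\psi_j-\id)$ tend to the identity in $C^1$.
So for large $j$ they are diffeomorphisms of $\C$ that fix $S$ pointwise.
Put $\beta_j=\chi_j(\beta)$.
Then $(S,\beta_j)$ is a tailed cell on which $g_j$ is univalent, and
\[
g_j(S\cup\beta_j)=Z_j\cup[R_3,R],
\]
where the compact sets $Z_j$ converge to $Z\cap\overline{D(R_3)}$.

We claim that $p_j$ is univalent on this image for large $j$.
It is univalent on $Z_j\cup[R_3,R_2]$ by (ii), and on $[R_3,R]$ by (iii).
It remains to compare $Z_j$ with $[R_2,R]$.
On that segment $\re p_j\ge\re p_j(R_2)\to\lambda R_2$, whereas $\max_{Z_j}|p_j|\to\lambda R_3<\lambda R_2$.
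This proves the claim.
Since $\lambda|w|>4R$ on $Z$, (ii) and (iii) also give $|p_j|>2R$ on $Z_j\cup[R_3,R]$.
Thus $p_j^{n+1}$ is univalent on $S\cup\beta_j$, with modulus greater than $\tilde r$.

\smallskip
\emph{Step 4: the new curve.}
By (i) and (iv), the functions $u_j=N_j^{-1}\log|p_j^{n+1}|$ are harmonic in a fixed neighborhood of $\Gamma$ for large $j$.
There they converge, with all derivatives, to $u=\log|g/R_1|$.
The function $u$ is constant on $\Gamma$.
Its gradient on $\Gamma$ is nonzero and points outward, so its radial derivative there is positive.
The terminal point of $\beta_j$ tends to a point of $\Gamma$.
By the implicit function theorem, the level set of $u_j$ through this terminal point, within a thin fixed neighborhood of $\Gamma$, is a star curve $\Gamma_j$, and $\Gamma_j\to\Gamma$ in $C^\infty$.

Take $\tilde\Gamma=\Gamma_j$.
For large $j$ we have (b), and $P$ lies inside $\tilde\Gamma$.
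Condition (S2) holds because $\nabla u_j\ne0$ on $\tilde\Gamma$.
Condition (S1) follows from (i), since $r<R$ and $|g|\le R$ on $\overline H$.

\smallskip
\emph{Step 5: the new cell.}
Let $\sigma$ consist of the first two parts of $\beta_j$.
For large $j$ the set $S\cup\sigma$ lies inside $\tilde\Gamma$.
Let $\tilde\tau$ be the third part of $\beta_j$, stopped at its first point on $\tilde\Gamma$.
By the Schoenflies theorem, a homeomorphism of the plane carries $S\cup\sigma\cup\tilde\tau$ to a round disk with a radial segment attached.
In these coordinates, thicken $\sigma$ to a thin polar rectangle $Q$, and put $\tilde S=S\cup Q$.
Then $(\tilde S,\tilde\tau)$ is a tailed cell.
If $j$ is large and $Q$ is thin enough, (S3) holds, (S4) follows from Step~3, and (d) and (e) follow from Step~1.
\end{proof}

\begin{thm}[Outward Spirals Occur]\label{thm:main}
There is a transcendental entire function with a wandering domain $U$ that is an outward spiral.
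Its rim $X$ is a $C^\infty$ Jordan curve, and $\bd U\setminus X$ is a simple curve inside $X$.
\end{thm}

\begin{proof}
A stage of order $0$ is given by
\[
p_0=0,\quad r_0=1,\quad \Gamma_0=\{|z|=4\},\quad S_0=\{|z-\tfrac52|\le\tfrac12\},\quad \tau_0=[3,4].
\]
Apply Lemma~\ref{lem:step} repeatedly, with $\eps=\eps_n$ at order $n$.
This gives stages $(p_n,r_n,\Gamma_n,S_n,\tau_n)$, finite sets $P_n$, cells $Q_n$ with $S_{n+1}=S_n\cup Q_n$, and arcs $\sigma_n$.
Take $\eps_0=1/4$.
For $n\ge1$, choose $\eps_n\le\eps_{n-1}/2$ so small that
\begin{enumerate}
\item every entire function $h$ with $|h-p_n|\le2\eps_n$ on $\overline{D(r_n)}$ satisfies $|h^n|>r_n$ on $S_n$ and $h^n(P_{n-1})\subset\D$;
\item $2\eps_n<\dist(S_n,\Gamma_n)$; and
\item the initial point of $\tau_n$ is at distance greater than $\eps_n$ from $S_{n-1}$.
\end{enumerate}
The first requirement can be met because of (S1), (S4) and (c).

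By (a), the $p_n$ converge to an entire function $f$ with $|f-p_n|\le2\eps_n$ on $\overline{D(r_n)}$.
In particular $f(\D)\subset\D$, so every point of every $P_n$ has a bounded orbit.
On the other hand, $f^n\to\infty$ uniformly on each $S_m$.
Hence the cells $S_m$ miss $\D$, and
\[
U=\bigcup_{m\ge0}\Int S_m
\]
lies in $F(f)$.
As an increasing union of Jordan domains, $U$ is a simply connected domain.

Let $O$ be a small disk centered at a point of $\bd U$.
For all large $n$, the disk $O$ meets both $\Int S_n$ and its complement, so it meets $\bd S_n$.
By (c), the doubled disk then meets $P_n$ for large $n$.
It also meets $U$, where the iterates tend to infinity, so the iterates are not normal on it.
Thus $\bd U\subset J(f)$, and $U$ is a Fatou component.

By (b), the curves $\Gamma_n$ converge in $C^\infty$ to a star curve $X$.
By (2), every $S_n$ lies inside $X$, so $U$ is bounded.
By (d) and (e), the cells $Q_n$ converge to $X$ in the Hausdorff metric.
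Along $\sigma_n$ the argument increases by at least $2\pi-o(1)$, and never falls more than $o(1)$ below its initial value.
So the concatenation of the arcs $\sigma_n$ is a curve in $U$ that spirals to $X$.
Since $0\notin U$, the domain $U$ is an outward spiral with rim $X$.

In the sequence $S_0,Q_0,Q_1,\dots$, consecutive cells meet in a boundary arc, and the others are disjoint by (d) and (3).
The sequence is locally finite inside $X$.
Its union $\overline U\setminus X$ is therefore homeomorphic to a closed half-strip with interior $U$, and $\bd U\setminus X$ is a simple curve.

Finally, the iterates tend to infinity on the bounded Fatou component $U$.
This cannot happen for a polynomial, nor for a bounded component that is eventually periodic.
So $f$ is transcendental and $U$ is wandering.
\end{proof}

Corollary~\ref{cor:jordan} and Theorem~\ref{thm:rim} together give the second theorem of the introduction.

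\section{Conclusions}

The sufficient condition $\bd U=\bd\Fill(\overline U)$ of \cite{MRW1} is not necessary for a bounded simply connected domain to be a Fatou component of an entire function.
The necessary condition of regularity is not sufficient either, since Corollary~\ref{cor:jordan} excludes the crescent.
The classification is now complete for locally connected boundaries, but we have not obtained it in general.
Theorems~\ref{thm:rim} and~\ref{thm:main} show that it cannot be purely topological.
Indeed, a homeomorphism of the plane that makes the rim of our example round turns it into a domain that is not a Fatou component of any entire function.

\begin{ques}
Which outward spirals are Fatou components of entire functions?
Can the rim be real-analytic?
\end{ques}

In Lemma~\ref{lem:step} we have no bound on the degrees of the approximating polynomials, so the construction says nothing about the growth of $f$.

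\begin{ques}
Can an entire function of finite order have a bounded simply connected Fatou component $U$ with $\bd U\neq\bd\Fill(\overline U)$?
\end{ques}

\end{document}
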